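\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Crt}{\mathsf{Crt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathbf p}
\newcommand{\s}{\mathsf s}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\la}{\langle}
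\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Counting de Sitter Vacua in Gaussian Random Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scalar potential of supergravity with $N\to\infty$ chiral fields, canonical K\"ahler potential, and a Gaussian entire superpotential of correlation length $\Lambda\le1$ in Planck units. In the ball of radius $R<\sqrt{3+\Lambda^2}$, with high probability there is no de Sitter vacuum, and the inequality of the refined de Sitter conjecture holds at every point. For small $\Lambda$, larger balls contain $(R^2/(3+\Lambda^2))^N$ de Sitter vacua with high probability, up to an error of at most $e^{-1/\Lambda^2}$ in the exponential rate. The fraction of de Sitter critical points which are stable is then $e^{-\Theta(N)}$. For this ensemble, this decides between the polynomial, exponential and super-exponential laws predicted in the physics literature.

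The upper bounds come from a Kac--Rice inequality valid for approximate zeros. The lower bound is a second moment argument for arcs along which the gradient of the superpotential nearly vanishes to third order.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Four-dimensional supergravity associates a real potential $V$ to a holomorphic function $W$ of $N$ complex fields, the superpotential. Local minima with $V>0$ are called (metastable) \emph{de Sitter vacua}, and they model universes with positive cosmological constant. Their existence and number in theories with many fields is a basic question about the string landscape. Douglas \cite{Dou03} proposed to study such questions by taking $W$ random. We count de Sitter vacua when $W$ is a Gaussian entire function and $N$ is large.

\paragraph*{Vacuum Statistics}

Supersymmetric vacua solve the equation $DW=0$, which is linear in $W$. Their expected number was studied in \cite{Dou03,AD04} and rigorously in \cite{DSZ04,DSZ06}, with high-dimensional asymptotics in \cite{Bau07,Gar17}. They all have $V\le0$. De Sitter vacua instead solve an equation which is quadratic in $W$, and they must satisfy a stability condition on a $2N\times2N$ Hessian. Since $V$ is not Gaussian, the complexity theory of Gaussian landscapes \cite{Fyo04,ABC13,Sub17} does not apply directly.

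There are three predictions for the fraction of de Sitter critical points which are stable. Denef and Douglas \cite{DD05} argued that stability is a mild constraint when supersymmetry is weakly broken, and estimated a fraction of roughly $1/N$. Marsh, McAllister and Wrase \cite{MMW12} found a further instability caused by eigenvalue repulsion. From a random matrix model and simulations they obtained $\exp(-cN^p)$, with $p\approx1.5$ at generic critical points and $p\approx1.3$ at approximately supersymmetric ones. Bachlechner \cite{Bac14}, for a Gaussian superpotential and canonical K\"ahler potential, predicted $p=1$ and that approximately supersymmetric points dominate. These analyses are heuristic or numerical, and they concern the law of the Hessian at one point. Counting within a single landscape is left open in \cite{Bac14}.

In the opposite direction, the refined de Sitter conjecture \cite{GK18,OPSV18} asserts that potentials arising from quantum gravity satisfy, at every point,
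\begin{equation}\label{eq:dS}
|\nabla V|\ge cV\qquad\text{or}\qquad\lambda_{\min}(\nabla^2V)\le-cV
\end{equation}
for a constant $c>0$. This excludes approximate de Sitter vacua as well as exact ones. See \cite{LHE20} for related questions when $V$ itself is Gaussian. We know of no rigorous answer to the following questions in a random supergravity with many fields.
\begin{enumerate}[label=(\arabic*)]
\item\label{q1} On what range of fields does a typical potential satisfy \eqref{eq:dS}?
\item\label{q2} How many de Sitter vacua does a typical potential have?
\item\label{q3} What fraction of its de Sitter critical points is stable?
\end{enumerate}

\paragraph*{Our Results}

Let $\Lambda\le1$ be the correlation length of $W$. Theorem~\ref{thm:nogo} proves \eqref{eq:dS} on every ball of radius $R<\sqrt{3+\Lambda^2}$. Theorem~\ref{thm:count} bounds the number of de Sitter vacua by $(R^2/(3+\Lambda^2))^{N}e^{o(N)}$. For small $\Lambda$ it gives a lower bound with high probability whose rate matches up to $e^{-1/\Lambda^2}$. This answers Questions~\ref{q1} and \ref{q2} to that precision. In particular, as $\Lambda\to0$ the radius at which vacua first appear tends to $\sqrt3$ Planck units; it does not shrink with the correlation length. Corollary~\ref{cor:fraction} answers Question~\ref{q3} with $p=1$, as predicted in \cite{Bac14}.

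\paragraph*{Proof Techniques}

To prove \eqref{eq:dS} we must exclude approximate critical points. Huang and Sellke \cite[Section 5]{HS23} showed, by rerandomizing a spherical spin glass, that a negative Kac--Rice exponent suffices for this. Lemma~\ref{lem:volume} is a deterministic form of the volume estimate in their proof, which applies to our non-Gaussian potential.

When supersymmetry is strongly broken, the bulk of the Hessian is a free convolution, as in \cite{MMW12}. Its positivity forces $|DW|$ to be so large that the Kac--Rice exponent is negative. When supersymmetry is weakly broken, the dangerous direction is that of $\overline{DW}$ \cite{DD05,GRS06,MMW12}. We show that stability there confines a vector of third derivatives of $W$ to an ellipsoid which does not depend on the size of $DW$. This event has probability at most $(\Lambda^2/(3+\Lambda^2))^Ne^{o(N)}$.

For the lower bound we treat the soft direction and the curvature of the associated valley as additional unknowns. The conditions for a vacuum then become linear in $W$, and the second moment reduces to an inequality for a $6\times6$ covariance matrix. The terms of low degree in $W$ correlate distant points, so we condition on them first.

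\subsection{Model Description}

Let $(g_\alpha)$ be independent standard complex Gaussians indexed by multi-indices, and set
\[
G(z)=\sum_{\alpha}g_\alpha\frac{z^\alpha}{\sqrt{\alpha!}},\qquad z\in\bbC^N .
\]
This is the Bargmann--Fock function, with covariance $\bbE\,G(z)\overline{G(z')}=\exp(\sum_iz_i\bar z'_i)$. Fix $\Lambda\in(0,1]$ and let $W(\phi)=G(\phi/\Lambda)$. The correlation coefficient of $W(\phi)$ and $W(\phi')$ has modulus $e^{-|\phi-\phi'|^2/2\Lambda^2}$, so this is a holomorphic version of the ensemble of \cite{Bac14}. In Planck units, with K\"ahler potential $|\phi|^2$, the scalar potential is
\[
V(\phi)=e^{|\phi|^2}\big(|DW|^2-3|W|^2\big),\qquad DW=\partial W+\bar\phi\,W .
\]

\begin{definition}
For $R>0$ and $\omega\in(0,1/3]$, let $\cN(R,\omega)$ be the number of local minima of $V$ with $|\phi|\le R$ and $|W|^2<\omega|DW|^2$. Thus $\cN(R)=\cN(R,1/3)$ counts the \textbf{de Sitter vacua} in the ball. Let $\Crt(R)$ be the number of critical points with $|\phi|\le R$ and $V>0$. Set
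\[
\Sigma(R,\omega)=\log\frac{\omega R^2}{1+\omega\Lambda^2},\qquad
\Sigma(R)=\Sigma(R,1/3)=\log\frac{R^2}{3+\Lambda^2}.
\]
\end{definition}

\subsection{Notation and Conventions}

Throughout, $\kappa=\Lambda^2$ and $T=R/\Lambda$. We write $x\cdot y=\sum_ix_iy_i$ and $\la x,y\ra=x\cdot\bar y$; orthogonality refers to the latter. Symmetric tensors are viewed as multilinear forms, with the operator norm, and a vector $a$ is identified with the form $y\mapsto a\cdot y$. Gradients, Hessians and volumes refer to $\bbC^N=\bbR^{2N}$. A real quadratic form is identified with its symmetric operator.

All parameters are fixed as $N\to\infty$, and $N$ is assumed large. Constants $C$ may depend on $\Lambda,R,\omega$ unless called absolute. In a probability bound $1-e^{-cN}$, the constant $c>0$ may depend on all fixed parameters. We write $o_\eta(1)$ for a quantity independent of $N$ which tends to $0$ with $\eta$.

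\subsection{Main Results on de Sitter Vacua}

\begin{theorem}\label{thm:nogo}
Let $\Lambda\le1$ and $R^2<3+\Lambda^2$. There is $c=c(\Lambda,R)>0$ such that with probability at least $1-e^{-cN}$, \eqref{eq:dS} holds at every $\phi$ with $|\phi|\le R$.
\end{theorem}

\begin{theorem}\label{thm:count}
Let $\Lambda\le1$, $R>0$ and $\omega\in(0,1/3]$, and write $\Sigma=\Sigma(R,\omega)$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:upper} For each $\eta>0$, with probability at least $1-e^{-cN}$ we have $\cN(R,\omega)\le e^{(\Sigma+\eta)N}$, and every de Sitter vacuum with $|\phi|\le R$ satisfies $\Lambda^2e^{-|\phi|^2/\Lambda^2}|DW|^2\le\eta N$.
\item\label{it:mean} $\liminf_{N\to\infty}\frac1N\log\bbE\,\cN(R,\omega)\ge\Sigma$.
\item\label{it:lower} There is an absolute constant $\Lambda_0>0$ such that if $\Lambda\le\Lambda_0$ and $\Sigma>e^{-1/\Lambda^2}$, then
\[
\lim_{N\to\infty}\bbP\Big[\frac1N\log\cN(R,\omega)\ge\Sigma-e^{-1/\Lambda^2}\Big]=1 .
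\]
\end{enumerate}
\end{theorem}

At a fixed point, $\Lambda^2e^{-|\phi|^2/\Lambda^2}|DW|^2$ is typically $(1+o(1))N$. So part~\ref{it:upper} says that all de Sitter vacua in the ball are approximately supersymmetric.

\begin{corollary}\label{cor:fraction}
If $\Lambda\le\Lambda_0$ and $\Sigma(R)>e^{-1/\Lambda^2}$, then with probability tending to $1$,
\[
e^{-CN}\le\frac{\cN(R)}{\Crt(R)}\le e^{-N/2}.
\]
\end{corollary}

\begin{remark}
We do not determine the typical rate inside the window of width $e^{-1/\Lambda^2}$, and for $\Lambda_0<\Lambda\le1$ our lower bound holds only in expectation. The constant in Theorem~\ref{thm:nogo} is independent of $N$ but may be small. Our results concern the ensemble above. We make no claim about string compactifications, or about the model of \cite{MMW12}, in which the K\"ahler potential is also random.
\end{remark}

\section{Further Preliminaries}

\subsection{Local Form of the Potential}

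We use the variable $z=\phi/\Lambda$, so the ball becomes $\{|z|\le T\}$. Define
\[
G_z(x)=e^{-|z|^2/2-\bar z\cdot x}G(z+x),\qquad G_k=G_k(z)=\partial^kG_z(0).
\]
Comparing covariances shows that $G_z$ has the law of $G$. Hence for fixed $z$ the tensors $G_k$ are independent, and $G_k(x_1,\dots,x_k)$ has variance equal to the permanent of $(\la x_i,x_j\ra)$. In particular, if $|v|=1$ then
\begin{equation}\label{eq:var}
\bbE|G_2(v,y)|^2=|y|^2+|\la y,v\ra|^2,\qquad
\bbE|G_3(v,v,y)|^2=2|y|^2+4|\la y,v\ra|^2 .
\end{equation}
A change of base point acts by
\begin{equation}\label{eq:shift}
G_{z+d}(x)=e^{i\im(\bar z\cdot d)-|d|^2/2-\bar d\cdot x}\,G_z(d+x).
\end{equation}
Let $b=(1+\kappa)\bar z$ and $W_z(x)=e^{b\cdot x}G_z(x)$. Let $w,F,Z,U$ be the derivatives of $W_z$ at $0$ of orders $0,1,2,3$. Then
\begin{equation}\label{eq:jets}
\begin{aligned}
&w=G_0,\qquad F=G_1+wb,\qquad Z=G_2+b\otimes F+F\otimes b-w\,b\otimes b,\\
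&U(x,x,x)=G_3(x,x,x)+3(b\cdot x)G_2(x,x)+3(b\cdot x)^2\,G_1\cdot x+(b\cdot x)^3G_0 .
\end{aligned}
\end{equation}
The next formulas are standard, see \cite[Section 2]{DD05}.

\begin{lemma}
The function $V_z(x)=\kappa e^{-(1+\kappa)|z|^2}V(\Lambda(z+x))$ has the expansion $E+2\re(P\cdot x)+Q(x)+O(|x|^3)$, where
\begin{equation}\label{eq:EPQ}
\begin{aligned}
E&=|F|^2-3\kappa|w|^2,\qquad P=Z\bar F-2\kappa\bar wF,\qquad \mu:=(|F|^2-2\kappa|w|^2)/N,\\
Q(x)&=|Zx|^2+\kappa N\mu|x|^2-\kappa|F\cdot x|^2+\re\big[U(\bar F,x,x)-\kappa\bar wZ(x,x)\big].
\end{aligned}
\end{equation}
For bounded $z$, the real Jacobian of $z\mapsto\bar P(z)$ is $Q+O(|P|)$.
\end{lemma}

\begin{proof}
Substitution gives $V_z=e^{\kappa|x|^2}(|\partial W_z+\kappa\bar xW_z|^2-3\kappa|W_z|^2)$. Insert
\[
\partial W_z+\kappa\bar xW_z=F+Zx+\kappa w\bar x+\tfrac12U(x,x,\cdot)+\kappa(F\cdot x)\bar x+O(|x|^3)
\]
and collect terms. For the last claim, differentiate $2\bar P(z+x)=e^{(1+\kappa)(|z|^2-|z+x|^2)}\nabla V_z(x)$ at $x=0$.
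\end{proof}

\begin{definition}
A point $z$ with $|z|\le T$ is \textbf{$\eps$-flat} if $E>0$, $|P|\le\eps E$ and $Q\succeq-\eps E$.
\end{definition}

De Sitter vacua are $0$-flat. Since $\Lambda\le1$, any point of the ball violating \eqref{eq:dS} is $c$-flat.

\subsection{Uniform Estimates and Random Matrix Theory}

\begin{fact}\label{fact:sup}
Let $Y$ be a continuous centered complex Gaussian field on the ball of radius $s$ in $\bbC^N$, with $\bbE|Y(z)|^2\le A^2$ and $\bbE|Y(z)-Y(z')|^2\le A^2|z-z'|^2$. Then $\sup|Y|\le CA(1+s)\sqrt N$ with probability at least $1-e^{-N}$, where $C$ is absolute.
\end{fact}

This follows from the Sudakov--Fernique comparison with a linear field and the Borell--TIS inequality \cite[Chapter 2]{AT07}. It applies to $G$ with $s=T+3$ and $A$ independent of $N$. Let $\Omega_0$ be the event that $\sup_{|z|\le T+3}|G|$ is at most twice the resulting bound. On $\Omega_0$, Cauchy's estimates give the following for all $|z|\le T+1$. The tensors $G_0,\dots,G_3,w,F,Z,U$ and their first two derivatives in $z$ have norm at most $C\sqrt N$. The first two derivatives of $P$, and the third derivative of $V_z$ on the unit ball, have norm at most $CN$. We use these bounds without further comment.

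For a complex symmetric matrix $S$, let $[S]$ be the real symmetric operator of the form $\re S(x,x)$. Then $[S]x=\overline{Sx}$, so $[S]^2$ is the form $|Sx|^2$. Put
\[
X=N^{-1/2}[G_2],\qquad M(z,v,\gamma,f)=X^2+N^{-1/2}\big[\gamma G_2+\sqrt f\,G_3(v,\cdot,\cdot)\big].
\]
Let $\s_1,\s_2$ be free standard semicircular elements, and let $\nu_{\gamma,f}$ be the law of $\s_1^2+|\gamma|\s_1+\sqrt f\s_2$. The next proof uses concentration at speed $N^2$ to control all points at once, as in \cite{Sub21}.

\begin{lemma}\label{lem:bulk}
Fix $C_1$. There are $\eta_N\to0$ and an event $\Omega\subseteq\Omega_0$ of probability at least $1-2e^{-N}$ with the following property. On $\Omega$, for all $|z|\le T+1$, $|v|=1$, $|\gamma|\le C_1$ and $f\in[0,C_1]$, the empirical spectral measure of $M(z,v,\gamma,f)$ is within $\eta_N$ of $\nu_{\gamma,f}$ in the $1$-Wasserstein distance.
\end{lemma}

\begin{proof}
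First fix $(z,v,\gamma,f)$. Multiplying $G_2$ by a phase changes neither its law nor $X^2$, so assume $\gamma\ge0$. Write $G_2=A+iB$, where $A,B$ are independent GOE matrices with off-diagonal variance $1/2$. Then
\[
[G_2]=A\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}-B\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Up to rank two, $G_3(v,\cdot,\cdot)$ is an independent copy of $G_2$. Independent GOE matrices converge to free semicircular elements \cite[Section 5.4]{AGZ10}. So each mixed moment of $X$ and $N^{-1/2}[G_3(v,\cdot,\cdot)]$ converges in probability to a sum over noncrossing pairings of equal letters. Both $2\times2$ matrices square to the identity, so removing adjacent pairs shows that each pairing contributes $1$. These are the moments of $(\s_1,\s_2)$. Hence the Wasserstein distance in question tends to $0$ in probability.

On the set where $G_2$ and $G_3(v,\cdot,\cdot)$ have norm at most $C\sqrt N$, this distance is a $C/N$-Lipschitz function of their entries, by the Hoffman--Wielandt inequality. Apply Gaussian concentration to a Lipschitz extension. For each $\eta>0$, the probability that $\Omega_0$ holds and the distance exceeds $\eta$ is at most $e^{-cN^2}$. On $\Omega_0$ the distance is $C$-Lipschitz in $(z,v,\gamma,f)$. Take a union bound over an $\eta$-net of size $e^{O(N)}$, and let $\eta\to0$ slowly with $N$.
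\end{proof}

We fix $C_1$ large in terms of $\Lambda,R$. Let $\cT(z)\supseteq\Omega$ be the event that the spectral measure of $X(z)^2$ is within $\eta_N$ of $\nu_{0,0}$. It depends only on $G_2(z)$.

The $R$-transform of $\nu_{0,f}$ is $g\mapsto(1-g)^{-1}+fg$. So if $-s$ lies below the support of $\nu_{0,f}$, then
\begin{equation}\label{eq:dyson}
s=\frac1{y(1+y)}+fy,\qquad\text{where}\quad y=\int\frac{\nu_{0,f}(d\lambda)}{\lambda+s}>0 .
\end{equation}
Indeed this holds for large $s$ and extends by analyticity. Integrating the case $f=0$ shows that $\Phi(s)=\int\log(\lambda+s)\,\nu_{0,0}(d\lambda)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi\Big(\frac1{y(1+y)}\Big)=\log\frac{1+y}y-\frac y{1+y},\qquad\Phi(0)=-1 .
\end{equation}

\subsection{A Kac--Rice Inequality for Approximate Zeros}

Given $\tau\in(0,1)$, let $k_\sigma$ be the uniform probability density on the centered ball of radius $(1+\tau)\sigma$ in $\bbR^{2N}$. For a real linear map $J$ of $\bbR^{2N}$, put
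\[
\cD_\tau(J)=(1+\tau)^{2N}\det(J^\top J+\tau^2)^{1/2}.
\]

\begin{lemma}\label{lem:volume}
Let $\Psi$ map the unit ball around $x_0\in\bbR^{2N}$ to $\bbR^{2N}$, with second derivative bounded by $C$ and Jacobian $J$ at $x_0$. If $\sigma\le\sigma_0(\tau,C)$ and $|\Psi(x_0)|\le\sigma^2$, then
\[
1\le\cD_\tau(J)\int_{|x-x_0|\le\sigma/\tau}k_\sigma(\Psi(x))\,dx .
\]
\end{lemma}

\begin{proof}
On the ellipsoid $|Jh|^2+\tau^2|h|^2\le\sigma^2$ we have $|h|\le\sigma/\tau$ and $|\Psi(x_0+h)|\le\sigma^2+\sigma+C\sigma^2/\tau^2\le(1+\tau)\sigma$. Its volume is $\det(J^\top J+\tau^2)^{-1/2}$ times that of a ball of radius $\sigma$.
\end{proof}

If $\|J-A\|\le\tau$ and $A$ has singular values $a_i$, then Weyl's inequalities give
\begin{equation}\label{eq:weyl}
\cD_\tau(J)\le(1+\tau)^{2N}\prod_{i=1}^{2N}(a_i+2\tau).
\end{equation}
Recall that $\Phi(0)=-1$. Hence for $\eta>0$ and $\tau$ small in terms of $\eta$, on $\cT(z)$ we have
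\begin{equation}\label{eq:det}
\cD_\tau(J)\le
\begin{cases}
e^{(-1+\eta)N}&\text{if }\|J-N^{-1/2}G_2(z)\|\le\tau,\\
e^{(-2+\eta)N}&\text{if }\|J-X(z)^2\|\le\tau.
\end{cases}
\end{equation}

\paragraph*{Organization}
Section~\ref{sec:broken} excludes flat points with $|F|^2$ of order $N$. Section~\ref{sec:susy} treats the remaining flat points and proves Theorems~\ref{thm:nogo} and \ref{thm:count}\ref{it:upper}. Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:fraction}.

\section{Strongly Broken Supersymmetry}\label{sec:broken}

In this section and the next we write $\rho=|F|$ and $v=\bar F/\rho$.

\begin{proposition}\label{prop:broken}
For each $\delta>0$ there is $\eps>0$ such that with probability at least $1-e^{-cN}$, every $\eps$-flat point has $|F|^2\le\delta N$.
\end{proposition}

We first show that a counterexample must have large $\mu$.

\begin{lemma}\label{lem:mu}
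If $\eps$ is small in terms of $\delta$, then on $\Omega$ every $\eps$-flat point with $|F|^2\ge\delta N$ has $\mu>5/2$.
\end{lemma}

\begin{proof}
Put $f=\rho^2/N\in[\delta,C_1]$ and $\gamma=(\rho\,b\cdot v-\kappa\bar w)/\sqrt N$. Since $E>0$ we have $f/3\le\mu\le f$. By \eqref{eq:jets} and \eqref{eq:EPQ},
\begin{equation}\label{eq:QM}
Q/N=M(z,v,\gamma,f)+\kappa\mu+(\text{an operator of bounded rank and norm}).
\end{equation}
Flatness and Lemma~\ref{lem:bulk} give $\int(\lambda+\kappa\mu)_-\,\nu_{\gamma,f}(d\lambda)\le C\eps+o(1)$. The left side is continuous in $(\gamma,f,\mu)$. By compactness, it suffices to show that it is positive when $0<\mu\le\min(f,5/2)$.

Suppose it vanishes. Since $\kappa\le1$ and $(-\s_1,\s_2)$ is distributed as $(\s_1,\s_2)$, both operators $\s_1^2\pm|\gamma|\s_1+\sqrt f\s_2$ are at least $-\mu$. So is their average. Thus \eqref{eq:dyson} applies to every $s>\mu$, and
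\[
\mu\ge\min_{y>0}\Big(\frac1{y(1+y)}+\mu y\Big).
\]
The minimizer must have $y<1$. Hence $\mu\ge1/(y(1-y^2))\ge3\sqrt3/2>5/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:broken}]
Choose $\tau$, then $\sigma$, then $\eps$ small. Suppose $\Omega$ holds and $z_0$ is $\eps$-flat with $|F|^2\ge\delta N$. The map $\Psi=\bar P/N$ has $|\Psi(z_0)|\le C\eps\le\sigma^2$ and Jacobian $J=Q/N+O(\eps)$. The eigenvalues of $Q/N$ are at least $-C\eps$, and by \eqref{eq:QM} their mean is $1+\kappa\mu+o(1)$. By \eqref{eq:weyl} and the AM--GM inequality, $\cD_\tau(J)\le e^{12\tau N}(1+\kappa\mu(z))^{2N}$ whenever $|z-z_0|\le\sigma/\tau$. Lemmas~\ref{lem:volume} and \ref{lem:mu} therefore give $1\le e^{12\tau N}I$, where
\[
I=\int_{|z|\le T+1}k_\sigma(\bar P/N)\,(1+\kappa\mu)^{2N}\,\one\{\mu\ge2,\ |w|+|F|\le C\sqrt N\}\,dz .
\]
It suffices to show that $\bbE I\le N^Ce^{(C\sigma-1/8)N}$.

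Let $\beta=b\cdot v$, and let $b_\perp$ be the restriction of the form $b$ to $v^\perp$. The density of $(w,F)$ is
\[
\pi^{-N-1}\exp\big(-|w|^2-|\rho-\beta w|^2-|w|^2|b_\perp|^2\big).
\]
Given $(w,F)$, we have $P/\rho=G_2v+m$, where by \eqref{eq:jets}
\[
m\cdot v=2\beta\rho-\beta^2w-2\kappa\bar w,\qquad m|_{v^\perp}=(\rho-\beta w)b_\perp .
\]
On the domain of integration, $|m|\le C\sqrt N$ and $\rho^2\ge2N$. So by \eqref{eq:var}, the conditional density of $\bar P/N$ on the support of $k_\sigma$ is at most
\[
\Big(\frac{N^2}{\pi\rho^2}\Big)^N\exp\Big(-\tfrac12|m\cdot v|^2-|\rho-\beta w|^2|b_\perp|^2+C\sigma N\Big).
\]
Set
\[
s=\frac{|w|^2+|\rho-\beta w|^2}N,\qquad h=\frac{|m\cdot v|^2}{2N}.
\]
For fixed $(w,F)$ write $dz=(1+\kappa)^{-2N}d\beta\,db_\perp$. The integral of $e^{-Ns|b_\perp|^2}$ over $\bbC^{N-1}$ is $(\pi/Ns)^{N-1}$. Next integrate $F$ over the sphere of radius $\rho$, which has area $2\pi^N\rho^{2N-1}/(N-1)!$. The remaining variables $(w,\beta,\rho)$ range over a set of polynomial volume, on which $s\le C$. Therefore
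\begin{equation}\label{eq:rate}
\bbE I\le N^Ce^{C\sigma N}\sup_{(w,\beta,\rho):\,\mu\ge2}\exp\Big(N\Big[1-s-h-\log s+2\log\frac{1+\kappa\mu}{1+\kappa}\Big]\Big).
\end{equation}

The variables are linked by the identity $w\,(m\cdot v)=N\mu-(\rho-\beta w)^2$. With $a=|w|^2/N\le s$, it gives $\mu\le s-a+\sqrt{2ah}$. Hence
\[
\mu\le s+h/2\qquad\text{and}\qquad\mu\le s+\sqrt{2sh}.
\]
Since $\kappa\le1$, we have $2\log\frac{1+\kappa\mu}{1+\kappa}\le\frac{2\kappa}{1+\kappa}(\mu-1)\le\mu-1$. So the bracket in \eqref{eq:rate} is at most $-h/2-\log s$. For $s\ge2$ this is at most $-\log2$. For $s<2$ we have $h/2\ge(2-s)^2/4s$, so
\[
h/2+\log s\ge(\log s+s^{-1}-1)+s/4\ge1/8 .
\]
In the last step both terms are nonnegative; the first exceeds $1/8$ if $s\le1/2$, and the second does otherwise.
\end{proof}

\section{Approximately Supersymmetric Points}\label{sec:susy}

\subsection{The Cost of Stability}

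For a unit vector $v$, let $\cS_\eta(z,v)$ be the event that
\[
|G_3(v,v,y)|^2\le(2\kappa\omega+\eta)\big(|G_2y|^2+\eta N|y|^2\big)\qquad\text{for all }y\perp v .
\]
In local terms, the condition $|W|^2<\omega|DW|^2$ reads $\kappa|w|^2<\omega|F|^2$.

\begin{lemma}\label{lem:stable}
For each $\eta>0$ there is $\iota>0$ such that the following holds on $\Omega_0$ for all $\eps,\delta\le\iota$. If $z$ is $\eps$-flat with $|F|^2\le\delta N$ and $\kappa|w|^2\le\omega|F|^2$, then
\begin{equation}\label{eq:small}
|G_0|+|G_1|+|G_2v|\le C\sqrt{\delta N},\qquad\|Q/N-X^2\|\le C\sqrt\delta .
\end{equation}
Moreover $\cS_\eta(z',v')$ holds whenever $|z'-z|\le\iota$, $|v'-v|\le\iota$ and $|v'|=1$.
\end{lemma}

\begin{proof}
We have $Zv=2\kappa\bar w\bar v+e$, where $e=P/\rho$ has norm at most $\eps\rho$. With \eqref{eq:jets} and \eqref{eq:EPQ} this gives \eqref{eq:small}.

Let $S=\rho\,U(v,\cdot,\cdot)-\kappa\bar wZ$. For $\theta\in\bbC$ and $y\perp v$, average the inequality $Q(x)\ge-\eps\rho^2|x|^2$ over $x=\theta v+y$ and $x=i\theta v-iy$. The terms $\la Zv,Zy\ra$, $S(v,v)$ and $S(y,y)$ cancel, leaving
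\[
\big(|Zv|^2-2\kappa^2|w|^2+\eps\rho^2\big)|\theta|^2+2\re\big(\theta S(v,y)\big)+|Zy|^2+(\kappa N\mu+\eps\rho^2)|y|^2\ge0 .
\]
The coefficient of $|\theta|^2$ is at most $(2\kappa\omega+6\eps)\rho^2$, and that of $|y|^2$ is at most $2\rho^2$. Optimizing over $\theta$,
\[
|S(v,y)|^2\le(2\kappa\omega+6\eps)\rho^2\big(|Zy|^2+2\rho^2|y|^2\big).
\]
Now $S(v,y)=\rho\,U(v,v,y)-\kappa\bar w\,e\cdot y$. Divide by $\rho$ and use \eqref{eq:jets} and \eqref{eq:small} to get
\[
|G_3(v,v,y)|\le\sqrt{2\kappa\omega+6\iota}\,|G_2y|+C\sqrt{\iota N}\,|y|,\qquad y\perp v .
\]
After enlarging $C$, the same holds at $(z',v')$: the tensors change by at most $C\iota\sqrt N$, and a vector $y\perp v'$ is within $\iota|y|$ of $v^\perp$. By Cauchy--Schwarz, $\cS_\eta(z',v')$ follows once $6\iota+C^2\iota/\eta\le\eta$.
\end{proof}

\begin{lemma}\label{lem:chernoff}
Fix $z$, and let $v$ be a unit vector determined by $(G_0,G_1,G_2)$. On $\cT(z)$,
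\[
\bbP[\cS_\eta(z,v)\mid G_0,G_1,G_2]\le\Big(\frac{\kappa\omega}{1+\kappa\omega}\Big)^Ne^{o_\eta(1)N}.
\]
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_{N-1}$ be the eigenvalues of the Hermitian form $|G_2y|^2/N+\eta|y|^2$ on $v^\perp$. By \eqref{eq:var}, the values $\xi_i$ of $G_3(v,v,\cdot)/\sqrt2$ on an orthonormal eigenbasis are conditionally independent standard complex Gaussians. The event is $\sum_i|\xi_i|^2/a_i\le(\kappa\omega+\eta/2)N$. For $s>0$, the exponential Markov inequality and eigenvalue interlacing bound its probability by
\[
e^{s(\kappa\omega+\eta/2)N}\prod_i\frac{a_i}{a_i+s}
=\exp\Big(N\big[s(\kappa\omega+\eta/2)+\Phi(\eta)-\Phi(\eta+s)+o(1)\big]\Big).
\]
Take $s=1/(\kappa\omega(1+\kappa\omega))$ and apply \eqref{eq:Phi}.
\end{proof}

\subsection{Proofs of the Upper Bounds}

A ball of radius $s$ in $\bbC^N$ has volume at most $(\pi es^2/N)^N$. Note also that $T^2\kappa\omega/(1+\kappa\omega)=e^{\Sigma(R,\omega)}$.

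\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $\omega=1/3$. Choose $\eta,\tau,\sigma,\delta,\eps$ small, in this order. By Proposition~\ref{prop:broken}, it suffices to bound the probability that $\Omega$ holds and there is an $\eps$-flat point $z_0$ with $|F|^2\le\delta N$. Let $v_0=\bar F/|F|$ at this point.

By \eqref{eq:shift} and \eqref{eq:small}, the map $z\mapsto G_1(z)/\sqrt N$ has value $O(\sqrt\delta)$ and Jacobian $N^{-1/2}G_2+O(\sqrt\delta)$ at $z_0$. Apply Lemma~\ref{lem:volume} to it with $\sigma^3$ in place of $\sigma$. For each $z$ with $|z-z_0|\le\sigma^3/\tau$ we have $|G_2(z)v_0|\le\sigma^2\sqrt N$. So Lemma~\ref{lem:volume} also applies to the linear map $v\mapsto G_2(z)v/\sqrt N$ at $v_0$. Using \eqref{eq:det} twice and Lemma~\ref{lem:stable},
\[
1\le e^{(-2+2\eta)N}\int_{|z|\le T+\eta}\int_{||v|-1|\le\eta}k_{\sigma^3}\Big(\frac{G_1}{\sqrt N}\Big)\,k_\sigma\Big(\frac{G_2v}{\sqrt N}\Big)\,\one\{\cT(z)\cap\cS_\eta(z,v/|v|)\}\,dv\,dz .
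\]
To bound the expectation of the right side, first integrate out $G_3$ by Lemma~\ref{lem:chernoff}. The vectors $G_1/\sqrt N$ and $G_2v/\sqrt N$ are independent, with densities at most $(N/\pi)^N$ and $(N/\pi|v|^2)^N$. So the expectation is at most
\[
e^{-2N}\cdot(eT^2)^N\cdot e^N\cdot\Big(\frac{\kappa\omega}{1+\kappa\omega}\Big)^Ne^{o_\eta(1)N}=e^{(\Sigma(R)+o_\eta(1))N}.
\]
Since $\Sigma(R)<0$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{it:upper}]
The second assertion is Proposition~\ref{prop:broken}. For the first, choose $\eta,\tau,\delta$ small, in this order. By the same proposition, it suffices to bound the number $\cN'$ of minima counted by $\cN(R,\omega)$ which have $|F|^2\le\delta N$.

Each of these is a zero of $\bar P/N$, with Jacobian $Q/N$. Apply Lemma~\ref{lem:volume} at any finite set of them. The balls of radius $\sigma/\tau$ are disjoint for small $\sigma$, and $v=\bar F/|F|$ is continuous near their centers. So on $\Omega$, Lemma~\ref{lem:stable} and \eqref{eq:det} give
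\[
\cN'\le e^{(-2+\eta)N}\liminf_{\sigma\to0}\int_{|z|\le T+\eta}k_\sigma(\bar P/N)\,\one\{\kappa|w|^2<|F|^2<N\}\,\one\{\cT(z)\cap\cS_\eta(z,v)\}\,dz .
\]
This does not require the minima to be nondegenerate. Take expectations, use Fatou's lemma, and integrate out $G_3$ by Lemma~\ref{lem:chernoff}. The density of $(w,F)$ is at most $\pi^{-N-1}$, and the conditional density of $\bar P/N$ is at most $(N^2/\pi|F|^2)^N$. In polar coordinates,
\[
\int_{\kappa|w|^2<|F|^2<N}\pi^{-N-1}\Big(\frac{N^2}{\pi|F|^2}\Big)^Ndw\,dF
=\frac{N^{2N+1}}{\kappa\pi^N(N-1)!}\le N^C\Big(\frac{eN}\pi\Big)^N .
\]
Hence $\bbE[\cN';\Omega]\le e^{(\Sigma+o_\eta(1))N}$. Markov's inequality proves the claim, since $\eta$ is arbitrary.
\end{proof}

The last argument applies to all critical points with $V>0$, if we drop the events $\cT,\cS_\eta$ and use only $\cD_\tau\le C^N$ and $|F|^2<CN$. It gives
\begin{equation}\label{eq:crt}
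\bbE[\Crt(R);\Omega_0]\le e^{CN}.
\end{equation}

\section{Existence of de Sitter Vacua}\label{sec:lower}

Fix $t\in(0,T^2)$ and $r\in(0,1)$. Constants which are not absolute may now depend on $t,r$. Put
\[
\Sigma_*=\log\frac{tr}{2+r},\qquad
\cN_*=\begin{cases}\cN(R,\omega)&\text{if }r<2\kappa\omega,\\ \Crt(R)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:lower}
We have $\liminf\frac1N\log\bbE\,\cN_*\ge\Sigma_*$. Moreover there are absolute constants $r_0,t_0>0$ such that if $r\le r_0$, $t\ge t_0$ and $\Sigma_*>e^{-t/2}$, then $\frac1N\log\cN_*\ge\Sigma_*-e^{-t/2}$ with probability tending to $1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{it:mean},\ref{it:lower} and Corollary~\ref{cor:fraction}]
As $t\uparrow T^2$ and $r\uparrow2\kappa\omega$ we have $\Sigma_*\to\Sigma$. This proves \ref{it:mean}. In \ref{it:lower}, positivity of $\Sigma$ forces $T^2>3/\kappa$. Choose $t\in(3/\kappa,T^2)$ and $r<2\kappa\omega$ with $\Sigma-\Sigma_*<e^{-1/\kappa}-e^{-3/(2\kappa)}$. Then $\Sigma_*-e^{-t/2}>\Sigma-e^{-1/\kappa}>0$, and the proposition applies if $\Lambda_0$ is small.

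The lower bound in the corollary follows from \ref{it:lower} and \eqref{eq:crt}. For the upper bound take $r=r_0$ and $t$ close to $T^2$. If $\Lambda_0$ is small then $\Sigma_*\ge\Sigma(R)+2$, so $\Crt(R)\ge e^{(\Sigma(R)+1)N}$ with probability tending to $1$. Compare with Theorem~\ref{thm:count}\ref{it:upper}.
\end{proof}

\subsection{Linear Conditions for a Vacuum}

\begin{definition}
A \textbf{frame} is a triple $\p=(z,v,u)$ of orthogonal vectors in $\bbC^N$ with $|z|^2=t$, $|v|=1$ and $|u|^2=r$. We write $d\p$ for the unitarily invariant probability measure on frames, and set
\[
L_\p(G)=\big(G_0,\ G_1,\ G_2v,\ G_2u+G_3(v,v,\cdot)\big)\in\bbC^{3N+1},\qquad G_k=G_k(z).
\]
\end{definition}

The last three components are the derivatives of orders $0,1,2$ of $\partial G_z$ along the arc $s\mapsto sv+s^2u/2$. Write $L_\p(G)=(L_0,L_1,L_2,L_3)$. Since $b\cdot v=b\cdot u=0$, \eqref{eq:jets} gives
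\begin{equation}\label{eq:cov-jet}
\big(w,F,Zv,Zu+U(v,v,\cdot)\big)=\big(L_0,\ L_1+L_0b,\ L_2+(L_1\cdot v)b,\ L_3+(L_1\cdot u+L_2\cdot v)b\big).
\end{equation}
This linear map and its inverse have norm at most $C$.

Fix $\omega_0\in(0,\omega)$, chosen so that $2\kappa\omega_0>r$ if $r<2\kappa\omega$. In either case $2\kappa\omega_0\ne r$. From now on let $\rho=N^{-7}$ and $w_*=\rho\sqrt{\omega_0/\kappa}$. Let $\ell_\p=O(\rho)$ be the value of $L_\p(G)$ for which \eqref{eq:cov-jet} equals
\begin{equation}\label{eq:target}
(w_*,\ \rho\bar v,\ 2\kappa w_*\bar v,\ 2\kappa\omega_0\rho\bar v).
\end{equation}
Let $Z_\perp:v^\perp\to\bar v^\perp$ represent the restriction of the bilinear form $Z$ to $v^\perp$. Define the events
\[
A_\p=\{|L_\p(G)-\ell_\p|\le\rho^5\},\qquad B_\p=\{\|Z_\perp^{-1}\|>N^3\}.
\]

\begin{lemma}\label{lem:exact}
On $\Omega_0\cap A_\p\setminus B_\p$, there is a point counted by $\cN_*$ within distance $\rho^{5/2}$ of $z$.
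\end{lemma}

\begin{proof}
First suppose that \eqref{eq:cov-jet} equals \eqref{eq:target} exactly. Then $P=0$, and $Z(v,y)=0$ for all $y\perp v$, including $y=u$. So $S=\rho\,U(v,\cdot,\cdot)-\kappa\bar wZ$ satisfies $S(v,v)=2\kappa\omega_0\rho^2-2\kappa^2w_*^2=0$ and $S(v,y)=-\rho\,u\cdot Zy$. We substitute these values in \eqref{eq:EPQ} and complete the square. On $A_\p$, the same computation gives $|P|\le C\rho^5\sqrt N$ and, for $x=\theta v+y$ with $y\perp v$,
\[
Q(x)=(2\kappa\omega_0-r)\rho^2|\theta|^2+|Z_\perp y-\rho\bar\theta\bar u|^2+O(\rho\sqrt N)|y|^2+O(\rho^5\sqrt N)|x|^2 .
\]
Use the real linear coordinates $x'=(\rho\theta,Z_\perp y-\rho\bar\theta\bar u)$. Outside $B_\p$ we have $|y|\le2N^3|x'|$ and $|x|\le2\rho^{-1}|x'|$, so both error terms are $o(1)|x'|^2$. It follows that $\|Q^{-1}\|\le C\rho^{-2}$, and that $Q\succeq\rho^2/C$ if $r<2\kappa\omega_0$.

The Hessian of $V_z$ is $CN$-Lipschitz on the unit ball. So on the ball of radius $\rho^{5/2}$, the map $x\mapsto x-(2Q)^{-1}\nabla V_z(x)$ has derivative $O(N\rho^{1/2})=o(1)$. It moves the origin by $O(\rho^3\sqrt N)=o(\rho^{5/2})$. It is therefore a contraction of this ball, and its fixed point is a critical point of $V_z$. On this ball the Hessian varies by $o(\rho^2)$, and $w,F$ vary by $o(\rho)$. Hence the critical point has $\kappa|w|^2<\omega|F|^2$, and it is a strict local minimum if $r<2\kappa\omega$.
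\end{proof}

Write $G=G^\lo+G^\hi$, where $G^\lo$ consists of the terms of degree at most $8$. The two parts are independent. The next proof is the usual rank-one perturbation argument for least singular values, cf.\ \cite{SST06}.

\begin{lemma}\label{lem:sing}
Almost surely, $\bbP[B_\p\mid G^\lo,L_\p(G)]\le C/N^2$.
\end{lemma}

\begin{proof}
Write $Z_\perp$ as a symmetric matrix in an orthonormal basis $(e_i)$ of $v^\perp$. It is almost surely invertible. For a real unit vector $a$, let $\lambda(x)=\la x,\sum_ia_ie_i\ra$ and
\[
p(x)=\tfrac12\lambda(x)^2-\tfrac12\lambda(u)\lambda(x)\la x,v\ra^2 .
\]
Let $\chi$ be the polynomial of degree at most $12$ which vanishes to order $9$ at $-1$ and satisfies $\chi(s)=e^{t/2+ts}+O(s^4)$ at $0$. Define $h$ by $h(z+x)=p(x)\chi(\bar z\cdot x/t)$. Then $h^\lo=0$ and $h_z=p+O(|x|^4)$. Since $\lambda(v)=0$, we get $L_\p(h)=0$. Also $h$ is a polynomial of bounded degree in three orthonormal coordinates, with bounded coefficients. So its Cameron--Martin norm satisfies $\|h\|\le C$.

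Write $G=G'+gh/\|h\|$, with $g$ a standard complex Gaussian independent of $G'$. Then $G^\lo$ and $L_\p(G)$ are functions of $G'$, and $Z_\perp$ is a function of $G'$ plus $g\,aa^\top/\|h\|$. By Cramer's rule, given $G'$, the quantity $a^\top Z_\perp^{-1}a$ either vanishes identically or has reciprocal $g/\|h\|+\text{const}$. So its modulus exceeds $N^2/2$ with conditional probability at most $CN^{-4}$. Take a union bound over the coordinate vectors $a$ and the normalized sums of two of them. Outside the resulting event, polarization bounds all entries of $Z_\perp^{-1}$ by $N^2$.
\end{proof}

\subsection{Two-Point Estimates}

Let $j_\p(G)=(G_0,\ G_1\cdot v,\ G_1\cdot u+G_2(v,v))$ be the $2$-jet of $s\mapsto G_z(sv+s^2u/2)$ at $0$. Its covariance is $\operatorname{diag}(1,1,2+r)$. For two frames $\p,\p'$ define
\[
d=z'-z,\qquad q=\frac{\la z',z\ra}t,\qquad
\Delta=\frac{\det\Cov(j_\p(G),j_{\p'}(G))}{(2+r)^2},
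\]
where $\Cov$ is the joint $6\times6$ covariance matrix. Let $\Pi$ be the projection onto $\operatorname{span}(z,v,u)^\perp$, and let $\Theta$ be the Gram determinant of $\Pi z'/\sqrt t$, $\Pi v'$ and $\Pi u'/\sqrt r$. We discard the null set of pairs with $\Theta=0$.

\begin{lemma}\label{lem:pair}
The eigenvalues of $\Cov L_\p(G)$ lie between two positive absolute constants. The probability $\pi_0=\bbP[A_\p]$ does not depend on $\p$. For any measurable set $\mathcal E$ of pairs of frames,
\[
\iint_{\mathcal E}\frac{\bbP[A_\p\cap A_{\p'}]}{\pi_0^2}\,d\p\,d\p'\le N^C\sup_{\mathcal E}(\Theta/\Delta)^{N-6}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:var}, the variance of $G_2(v,x)+G_2(u,y)+G_3(v,v,y)$ is at least $(|x|-\sqrt2|y|)_+^2+2|y|^2$ and at most $10(|x|^2+|y|^2)$. This proves the first claim. The second follows from unitary invariance.

Choose orthonormal vectors $e_1,\dots,e_{N-6}$ orthogonal to both frames. On their orthogonal complement, the functions $\partial_{e_i}G$ are independent Bargmann--Fock functions. The $e_i$-components of $L_1,L_2,L_3$ form the vector $j_\p(\partial_{e_i}G)$, and similarly for $\p'$. Together with the first claim, this shows $\det\Cov L_\p(G)\le C(2+r)^N$. Let $\mathsf b_n$ be $\pi^{-n}$ times the volume of a ball of radius $\rho^5$ in $\bbC^n$. Then
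\[
\pi_0\ge\frac{\mathsf b_{3N+1}}{C(2+r)^N},\qquad
\bbP[A_\p\cap A_{\p'}]\le\frac{\mathsf b_{3N-18}^2}{((2+r)^2\Delta)^{N-6}} .
\]
For the second bound we kept only the $e_i$-components and bounded their density by its maximum. As $\mathsf b_{3N-18}\le N^C\mathsf b_{3N+1}$, the integrand in the lemma is at most $N^C\Delta^{-(N-6)}$.

Finally, $\Theta=\det(I-O^*O)$, where $O$ is the matrix of inner products of the two normalized frames. Under $d\p\,d\p'$, this is the $3\times3$ corner of a Haar unitary matrix. Its density on $\{\|O\|<1\}$ is proportional to $\det(I-O^*O)^{N-6}$ \cite[Section 3.8]{For10}. Integrating over $\|O\|\le N^{-1/2}$ shows that the constant of proportionality is at most $N^C$. Hence $\iint\Theta^{-(N-6)}d\p\,d\p'\le N^C$.
\end{proof}

\begin{lemma}\label{lem:gram}
For every pair, $\Theta/\Delta\le e^{3|d|^2-\Sigma_*}$. Moreover there are absolute constants $d_0,r_0>0$ such that for $r\le r_0$,
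\[
\frac\Theta\Delta\le
\begin{cases}
e^{-\Sigma_*}&\text{if }|d|\le d_0,\\
\frac{10}9(1-|q|^2)&\text{if }|d|>d_0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the covariances between $j_\p(G)$ and $j_{\p'}(G)$ are at most an absolute constant times $(1+|d|)^4e^{-|d|^2/2}$. So $\Delta\ge9/10$ when $|d|>d_0$, for a suitable $d_0$. Hadamard's inequality gives $\Theta\le|\Pi z'|^2/t\le1-|q|^2$. This proves the last case.

Let $\hat j$ be the $2$-jet at $0$ of $s\mapsto G_z(d+sv'+s^2u'/2)$. By \eqref{eq:shift}, $j_{\p'}(G)$ is the image of $\hat j$ under a triangular matrix whose diagonal entries have modulus $e^{-|d|^2/2}$. Thus
\[
\Delta=\frac{e^{-3|d|^2}}{2+r}\det\Cov\big(\hat j\mid j_\p(G)\big).
\]
Split $G_z(x)$ into three independent parts: $G_1\cdot\Pi x$, the cubic term $\frac16G_3(x,x,x)$, and the rest. The vector $j_\p(G)$ depends only on the rest. So the conditional covariance dominates $\Gamma_1+\Gamma_3$, where $\Gamma_1,\Gamma_3$ are the covariances of the contributions of the first two parts to $\hat j$.

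The matrix $\Gamma_1$ is the Gram matrix of $\Pi d=\Pi z'$, $\Pi v'$ and $\Pi u'$. Hence $\det\Gamma_1=tr\Theta$, which proves the first claim. Also $(\Gamma_1)_{33}\le r$. The contribution of the cubic term to the last entry of $\hat j$ is $G_3(d,v',v')+\frac12G_3(d,d,u')$. Its standard deviation is at least $\sqrt2|d|-\frac12\sqrt{6r}\,|d|^2$, which is at least $|d|$ if $|d|\sqrt r\le1/3$. In that case $\Gamma_1^{-1}\Gamma_3$ has an eigenvalue at least $(\Gamma_3)_{33}/(\Gamma_1)_{33}\ge|d|^2/r$, and so
\[
\Delta\ge e^{\Sigma_*}\Theta\cdot e^{-3|d|^2}\big(1+|d|^2/r\big).
\]
For $r_0$ small enough, $1+|d|^2/r\ge e^{3|d|^2}$ for all $|d|\le d_0$.
\end{proof}

\subsection{Conditioning on the Terms of Low Degree}

Let $\pi_\p=\bbP[A_\p\mid G^\lo]$.

\begin{lemma}\label{lem:low}
There is an absolute constant $t_0$ such that the following holds for $t\ge t_0$, with $\zeta=e^{-2t/3}$. There is an event $\Omega^\lo$, determined by $G^\lo$ and of probability at least $1-e^{-N}$, on which:
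\begin{enumerate}[label=(\alph*)]
\item\label{it:one} $\pi_\p\ge e^{-\zeta N}\pi_0$ for all frames.
\item\label{it:two} $\bbP[A_\p\cap A_{\p'}\mid G^\lo]\le e^{N|q|^3/2}\pi_\p\pi_{\p'}$ for all pairs with $|q|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $\Omega^\lo$ be the event that $|G^\lo|\le Ct^5\sqrt N$ on the ball of radius $\sqrt t+1$. Fact~\ref{fact:sup} with $A=Ct^4$ bounds its probability. For $|z|^2=t$ and $|x|\le1$ we have $|G_z^\lo(x)|\le e^{-t/2+\sqrt t}|G^\lo(z+x)|$. For large $t$, Cauchy's formula, applied pathwise and in $L^2$, gives
\[
|L_\p(G^\lo)|^2\le e^{-3t/4}N\ \text{ on }\Omega^\lo,\qquad\|\Cov L_\p(G^\lo)\|\le e^{-3t/4}.
\]
So $\Cov L_\p(G^\hi)$ is at most $\Cov L_\p(G)$, and its eigenvalues are still bounded below by an absolute constant. On $\Omega^\lo$, the event $A_\p$ asks $L_\p(G^\hi)$ to lie in a ball of radius $\rho^5$ whose points have squared norm at most $2e^{-3t/4}N$. The density there is at least $\exp(-Ce^{-3t/4}N)$ times the maximal density of $L_\p(G)$. This proves \ref{it:one}.

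Let $k(s)=\sum_{n\ge9}s^n/n!$. Then
\[
\bbE\,G_z^\hi(x)\overline{G_{z'}^\hi(x')}=e^{-t-\bar z\cdot x-z'\cdot\bar x'}\,k(\la z+x,z'+x'\ra),
\]
and $|k^{(i)}(s)|\le|s|^3e^{|s|}$ for $i\le6$. Differentiate at most three times in each of $x$ and $\bar x'$, at $x=x'=0$. For $|q|\le1/2$, it follows that the cross-covariance of $L_\p(G^\hi)$ and $L_{\p'}(G^\hi)$ has norm at most $Ct^6e^{-t/2}|q|^3$. After both vectors are normalized to have identity covariance, the norm $\varrho$ of the cross-covariance obeys a bound of the same form. The joint covariance then has determinant at least $(1-\varrho^2)^{3N+1}$, and its inverse is at least $1-\varrho$. So at a point $(a,a')$, the joint density is at most
\[
(1-\varrho^2)^{-(3N+1)}e^{\varrho(|a|^2+|a'|^2)}
\]
times the product of the marginal densities. The relevant points have $|a|^2,|a'|^2\le N$, so this factor is at most $e^{C\varrho N}$. This proves \ref{it:two} for large $t$.
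\end{proof}

\subsection{Second Moment Argument}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We begin with the second assertion. Fix $\alpha\in(0,d_0]$ and define
\[
Y=\int\frac{\one_{A_\p}}{\pi_\p}\,d\p,\qquad
Y'=\int\frac{\one_{A_\p\setminus B_\p}}{\pi_\p}\,d\p,\qquad
Y_2=\iint_{|d|\le\alpha}\frac{\one_{A_\p\cap A_{\p'}}}{\pi_\p\pi_{\p'}}\,d\p\,d\p' .
\]
Suppose that $\Omega_0$ holds and $\cN_*$ is finite. Group the frames contributing to $Y'$ according to the nearest point counted by $\cN_*$. By Lemma~\ref{lem:exact}, two frames in the same group have $|d|\le\alpha$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
(Y')^2\le\cN_*\,Y_2 .
\end{equation}

We have $\bbE[Y\mid G^\lo]=1$, and $\bbE[Y-Y']\le C/N^2$ by Lemma~\ref{lem:sing}. To bound $\bbE[Y^2;\Omega^\lo]$, split the pairs of frames according to $|q|$. The variable $x=N|q|^2$ has density $(1-\frac1N)(1-\frac xN)^{N-2}\le e^{-x/2}$ on $[0,N]$, and $e^{N|q|^3/2}\le e^{x/4}$ when $|q|\le1/2$. So by Lemma~\ref{lem:low}\ref{it:two} and dominated convergence, the pairs with $|q|\le1/2$ contribute at most $1+o(1)$. By Lemmas~\ref{lem:low}\ref{it:one}, \ref{lem:pair} and \ref{lem:gram}, the other pairs contribute at most
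\[
e^{2\zeta N}N^C\max\big(5/6,\ e^{-\Sigma_*}\big)^{N-6}.
\]
Enlarge $t_0$ so that $2\zeta<\min(\log\frac65,e^{-t/2})$. Then this term tends to $0$. Hence $Y\to1$ and $Y'\to1$ in probability.

The same three lemmas give $\bbE[Y_2;\Omega^\lo]\le N^Ce^{(2\zeta-\Sigma_*)N}$. Since $2\zeta<e^{-t/2}$, Markov's inequality and \eqref{eq:CS} prove the second assertion.

For the first assertion, let $t,r$ be arbitrary, and replace $\pi_\p$ by $\pi_0$ in the definitions of $Y'$ and $Y_2$. Then \eqref{eq:CS} still holds. Given a value of $L_\p(G)$ of norm at most $1$, the field $G$ is the sum of a centered Gaussian field with smaller covariance and a function bounded by $C$ on $\{|z|\le T+3\}$. So Fact~\ref{fact:sup} gives $\bbP[\Omega_0\mid A_\p]\ge1-e^{-N}$. With Lemma~\ref{lem:sing}, this yields $\bbE[Y';\Omega_0]\ge1-o(1)$. We may assume $\bbE\,\cN_*<\infty$. By \eqref{eq:CS}, Cauchy--Schwarz, Lemma~\ref{lem:pair} and the first claim of Lemma~\ref{lem:gram},
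\[
1-o(1)\le\bbE\,\cN_*\cdot\bbE\,Y_2\le\bbE\,\cN_*\cdot N^Ce^{(3\alpha^2-\Sigma_*)N}.
\]
Let $N\to\infty$ and then $\alpha\to0$.
\end{proof}

\end{document}
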